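\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsfonts,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}

\usepackage{hyperref}

\def \KK {\mathbb{K}}
\def \LL {\mathbb{L}}
\def \ZZ {\mathbb{Z}}
\def \QQ {\mathbb{Q}}
\def \ge {\geqslant}
\def \le {\leqslant}
\newcommand{\Ks}{\KK^{sep}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\cd}{\operatorname{cd}}

\title[Nilpotency and boundedness for finite subgroups]{Nilpotency and boundedness for finite subgroups of linear algebraic groups}
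\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every finite subgroup of a connected anisotropic reductive group over a field containing all roots of~$1$, perfect or not, is nilpotent. For an arbitrary linear algebraic group over an arbitrary field, we find the least common multiple of the orders of its finite subgroups up to a bounded factor. This gives a necessary and sufficient condition for these orders to be bounded.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns finite subgroups of $G(\KK)$, where $G$ is a linear algebraic group over a field~$\KK$. We use the terminology of~\cite{SV}. Thus $G$ is \emph{anisotropic} if $\Gm$ does not embed into it, the field $\KK$ \emph{contains all roots of~$1$} if every root of unity of its algebraic closure lies in~$\KK$, and a group \emph{has bounded finite subgroups} if the orders of its finite subgroups are bounded.

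C.\,Shramov and V.\,Vologodsky proved in \cite[Theorem~1.1]{SV} that $G(\KK)$ has bounded finite subgroups if $G$ is anisotropic and reductive, and $\KK$ is perfect and contains all roots of~$1$. We strengthen this theorem in two ways: we restrict the structure of the finite subgroups, and we treat boundedness with no assumptions on $\KK$ or~$G$. Put
$$
\tau(n)=\prod_{\ell\ \text{prime}}\ell^{\lfloor n/(\ell-1)\rfloor}.
$$

\begin{theorem}\label{theorem:main}
Let $\KK$ be a field of characteristic $p\ge 0$, not necessarily perfect, that contains all roots of~$1$. Let $G$ be a connected anisotropic reductive group over $\KK$ of rank $n$ with Weyl group $W$, and let $\Gamma\subset G(\KK)$ be a finite subgroup.
\begin{itemize}
\item[(i)] The group $\Gamma$ is nilpotent. Hence $\Gamma=\Gamma_1\times\Gamma_2$, where $\Gamma_2$ is the $p$-Sylow subgroup of $\Gamma$ (trivial if $p=0$).

\item[(ii)] The order of $\Gamma_1$ divides $|W|\,\tau(n)$.

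\item[(iii)] There is a smooth connected unipotent subgroup $U\subset G$, normalized by~$\Gamma$, such that the index of $\Gamma_2\cap U(\KK)$ in $\Gamma_2$ is bounded by a constant depending only on~$n$.
\end{itemize}
\end{theorem}

Assertion~(i) is the main point. It was known for automorphism groups of Severi--Brauer varieties, whose finite subgroups are abelian in the anisotropic case, and of quadrics in characteristic other than~$2$, where they are $2$-groups; see~\cite{BZ} and~\cite[\S\S4,5]{SV}. Boundedness for forms of flag varieties was also studied in~\cite{Guld}. For semi-simple groups, a \emph{semi}-direct decomposition $\Gamma=\Gamma_1\rtimes\Gamma_2$ was obtained in \cite[Theorem~3.7(iii)]{SV} under the assumption that $p$ is not a torsion prime. The nilpotency class of $\Gamma$ has no bound independent of $G$, see Example~\ref{example:Pfister}. Roots of~$1$ are needed in~(i), because $\mathrm{SO}_3(\mathbb{R})$ contains the icosahedral group.

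The bound for $|\Gamma_1|$ in \cite[Theorem~3.7]{SV} is $\Upsilon_M(n)^{N(G)}$. Here $\Upsilon_M(n)$ is the least common multiple of the orders of finite subgroups of $\GL_n(\ZZ)$, and $N(G)$ is the minimal dimension of a faithful representation of~$G_{\bar\KK}$. Each of the two factors in~(ii) divides $\Upsilon_M(n)$. For type $\mathrm{E}_8$, for instance, $(2^{15}3^55^27)^{248}$ is replaced by $2^{22}3^95^47^2$. For tori and for products of certain groups of type $\mathrm{A}$, the primary parts of the bound in~(ii) are attained, see Example~\ref{example:sharp}.

Now let $\KK$ be any field of characteristic $p\ge 0$, and let $G$ be any linear algebraic group over~$\KK$. For a prime $\ell\ne p$, the group $\ZZ_\ell^*$ is the product of its torsion subgroup and $1+2\ell\ZZ_\ell$. Write the $\ell$-adic cyclotomic character of $\KK$ accordingly as $\omega_\ell\psi_\ell$. The image of $\psi_\ell$ is $1+\ell^{m_\ell}\ZZ_\ell$ for some $1\le m_\ell\le\infty$. For a torus $T$ with cocharacter lattice $\check T$, let $a_\ell(T)$ be the multiplicity of $\omega_\ell$ in the Galois module $\check T\otimes\QQ_\ell$. Let $a_\ell(G)$ be the maximum of $a_\ell(T)$ over all tori $T\subset G$. If $\omega_\ell$ is trivial, this is the dimension of a maximal split torus of~$G$. If $p>0$, let $u(G)\in\{1,p,p^2,\ldots,p^\infty\}$ be the supremum of $|U(\KK)|$ over all smooth connected unipotent subgroups $U\subset G$; if $p=0$, put $u(G)=1$. With the convention $\infty\cdot 0=0$, consider the supernatural number
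$$
L_0(G)=u(G)\prod_{\ell\ne p}\ell^{\,m_\ell a_\ell(G)}.
$$
Finally, let $L(G)$ be the least common multiple of the orders of all finite subgroups of $G(\KK)$, again a supernatural number.

\begin{theorem}\label{theorem:LAG}
Let $G$ be a linear algebraic group of rank $n$ over an arbitrary field~$\KK$. Let $W$ be the Weyl group of $G^\circ$, and let $r$ be the number of $\KK$-points of~$G/G^\circ$. Then
$$
L_0(G)\ \text{divides}\ L(G),\qquad
L(G)\ \text{divides}\ c\,r\,|W|\,\tau(n)\,L_0(G).
$$
Here $c=1$ if $p=0$. Otherwise $c$ is a finite power of $p$, which is bounded in terms of $n$ alone if $G$ is reductive. In particular, $G(\KK)$ has bounded finite subgroups if and only if $L_0(G)$ is finite.
\end{theorem}

This should be compared with the bounds of J.-P.\,Serre \cite[\S\S4--6]{Serre07}, where essentially the same invariant $m_\ell$ is used. Those bounds depend on $G$ through its root system, and they give no information over a field with all roots of~$1$. The following special case contains \cite[Theorem~1.1]{SV}. Recall that a field is \emph{large} if rational points are dense on every smooth connected variety over it that has a rational point; fields of Laurent series are large, see~\cite{Pop}.

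\begin{corollary}\label{corollary:criterion}
Suppose that $\KK$ contains $\sqrt{-1}$ and all roots of unity of prime order. Let $G$ be a linear algebraic group over $\KK$ which is anisotropic and, if $p>0$, has no non-trivial smooth connected unipotent subgroups. Then $G(\KK)$ has bounded finite subgroups. If $\KK$ is perfect or large, these conditions on $G$ are also necessary.
\end{corollary}

A semi-simple group satisfying these conditions may well have elements of order $p$, see Example~\ref{example:rigid}. Over other fields the second condition is not necessary: for $p>2$, Rosenlicht's unipotent group $y^p-y=sx^p$ over $\bar{\FF}_p(s)$ has only $p$ points. We do not know whether it is necessary for reductive groups over such fields. We make no claim that the constants in Theorems~\ref{theorem:main} and~\ref{theorem:LAG} are optimal in general.

\smallskip
The paper is organized in the following way. In~\S\ref{section:tori} we estimate the torsion of a torus. In~\S\ref{section:LAG} we approximate Sylow subgroups by tori and by connected unipotent groups, and prove all the assertions about orders. In~\S\ref{section:unipotent} we show that in an anisotropic group an element of prime order $\ell\neq p$ cannot act non-trivially on a finite $p$-subgroup. The proof uses a tame cover of $\PP^1$ with inseparable reduction. In~\S\ref{section:nilpotency} we prove the corresponding statement for all primes by a twisting argument, and deduce Theorem~\ref{theorem:main}(i).

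\smallskip
We write $p$ for the characteristic of $\KK$, denote by $\Ks\subset\bar\KK$ its separable and algebraic closures, and put $\GG_\KK=\Gal(\Ks/\KK)$. Linear algebraic groups are smooth, and their subgroups are defined over the ground field unless we say otherwise. The neutral component of $G$ is $G^\circ$, and $G$ is called reductive if $G^\circ$ is. The rank and the Weyl group are those of $G^\circ_{\bar\KK}$. Centralizers and normalizers are denoted by $Z_G$ and $N_G$, and the $\ell$-adic valuation by~$v_\ell$.

\section{Tori}
\label{section:tori}

In this section $\ell$ is a prime different from~$p$. The relation between torsion points and the cohomology of the cocharacter lattice used below is taken from \cite[Remark~2.3]{SV}, where it is attributed to J.-L.\,Colliot-Th\'el\`ene.

For a free $\ZZ_\ell$-module $Y$ of rank $n$, put $Y_\infty=Y\otimes\QQ_\ell/\ZZ_\ell$. Let $z$ be an automorphism of $Y$ of order $\ell$ without non-zero invariant vectors. Its characteristic polynomial is $\Phi_\ell^{n/(\ell-1)}$, where $\Phi_\ell$ is the cyclotomic polynomial. For $\epsilon\in 1+2\ell\ZZ_\ell$ one has $v_\ell(\Phi_\ell(\epsilon))=1$, and therefore
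\begin{equation}\label{eq:kernel}
v_\ell\,\big|\ker(\epsilon z-1\colon Y_\infty\to Y_\infty)\big|
=v_\ell\det(\epsilon z-1)=\frac{n}{\ell-1}.
\end{equation}
Note also that if a finite group $\Theta$ acts on $Y$ with $Y^\Theta=0$, then $Y_\infty^\Theta\cong H^1(\Theta,Y)$.

\begin{lemma}\label{lemma:H1}
If a finite group $\Theta$ acts on a free $\ZZ_\ell$-module $Y$ of rank~$n$, then $v_\ell|H^1(\Theta,Y)|\le n/(\ell-1)$.
\end{lemma}

\begin{proof}
Restriction to an $\ell$-Sylow subgroup is injective on $H^1(\Theta,Y)$, so we may assume that $\Theta$ is an $\ell$-group. By the exact cohomology sequence we may also assume that $Y\otimes\QQ_\ell$ is irreducible. If the action is trivial, then $H^1(\Theta,Y)=0$. Otherwise the image of $\Theta$ in $\Aut(Y)$ has a central element $z$ of order~$\ell$. By irreducibility $z$ has no non-zero invariant vectors, and we apply~\eqref{eq:kernel} with $\epsilon=1$.
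\end{proof}

\begin{lemma}\label{lemma:tori}
Let $T$ be an $n$-dimensional torus over a field $\KK$, and let $A$ be the $\ell$-primary torsion subgroup of $T(\KK)$. Then
$$
m_\ell a_\ell(T)\le v_\ell|A|\le m_\ell a_\ell(T)+\frac{n}{\ell-1}.
$$
\end{lemma}

\begin{proof}
Let $Y$ be a free $\ZZ_\ell$-module of finite rank on which $\GG_\KK$ acts through a finite quotient. Denote by $A(Y)$ the group of $\GG_\KK$-invariants of $Y_\infty$ twisted by~$\psi_\ell$. The functor $Y\mapsto A(Y)$ is left exact on short exact sequences of such modules. We have $A=A(Y_T)$, where $Y_T$ is $\check T\otimes\ZZ_\ell$ twisted by~$\omega_\ell$. Since $\check T\otimes\QQ$ is self-dual, the invariants of $Y_T$ have rank $a_\ell(T)$. For the trivial module one has $|A(\ZZ_\ell)|=\ell^{m_\ell}$. This gives the first inequality.

For the second one it is enough to show that $v_\ell|A(Y)|\le\operatorname{rk}Y/(\ell-1)$ when $Y\otimes\QQ_\ell$ is irreducible and non-trivial. Let $\Theta$ be the image of $\ker\psi_\ell$ in $\Aut(Y)$. If $\Theta\ne1$, then $Y^\Theta=0$, because $\ker\psi_\ell$ is normal in~$\GG_\KK$. Hence $A(Y)\subset Y_\infty^\Theta\cong H^1(\Theta,Y)$, and Lemma~\ref{lemma:H1} applies. If $\Theta=1$, then $\GG_\KK$ acts on $Y$ through a non-trivial cyclic $\ell$-group. So some $\sigma\in\GG_\KK$ acts as an automorphism $z$ of order $\ell$ without non-zero invariant vectors, and we apply~\eqref{eq:kernel} with $\epsilon=\psi_\ell(\sigma)$.
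\end{proof}

\begin{corollary}\label{corollary:tori}
If $\KK$ contains all roots of~$1$ and $T$ is an anisotropic torus of dimension $n$ over $\KK$, then the order of the torsion subgroup of $T(\KK)$ divides~$\tau(n)$.
\end{corollary}

\begin{example}\label{example:sharp}
Let $\KK=\mathbb{C}(x,y)$. The norm one torus of $\KK(x^{1/\ell})$ is anisotropic, has dimension $\ell-1$, and contains~$\mu_\ell$. Its powers show that $\tau(n)$ is exactly the least common multiple of the orders of finite subgroups of anisotropic tori of dimension at most $n$ over~$\KK$. Now let $D$ be the division algebra over $\KK$ given by the symbol $(x,y)$ of degree~$\ell$. The anisotropic group $\PGL_1(D)^j$ has rank $n=j(\ell-1)$ and contains $(\ZZ/\ell\ZZ)^{2j}$. The order of this subgroup is the $\ell$-part of $|W|\,\tau(n)$.
\end{example}

\section{Linear algebraic groups}
\label{section:LAG}

Here we prove Theorem~\ref{theorem:LAG}. Two standard facts will be used throughout the rest of the paper. First, if a finite group of order not divisible by $p$ acts on a linear algebraic group $G$, then the fixed subgroup is smooth, and it is reductive if $G$ is; see \cite[Propositions~A.8.10 and~A.8.12]{CGP}. Second, a semi-simple $\KK$-point of a connected group lies in a maximal torus defined over~$\KK$; see \cite[\S13.3]{Springer}.

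For reductive groups the next lemma follows from the Borel--Serre theorem in the form of \cite[Theorem~3$''$]{Serre07}.

\begin{lemma}\label{lemma:Weyl}
Let $G$ be a connected linear algebraic group with Weyl group~$W$, and let $P\subset G(\KK)$ be a finite $\ell$-group, where $\ell\ne p$. Then there is a torus $T\subset G$ such that the index of $P\cap T(\KK)$ in $P$ divides~$|W|$.
\end{lemma}

\begin{proof}
We use induction on $\dim G$. Let $P_0$ be the intersection of $P$ with the center of~$G$. A central semi-simple element lies in every maximal torus, so we may assume that $P\neq P_0$. Choose $g\in P\setminus P_0$ whose image in $P/P_0$ is central. The group $H=Z_G(g)^\circ$ is normalized by $P$, has smaller dimension than~$G$, and contains a maximal torus $S$ of~$G$.

Let us work with $\bar\KK$-points. Since maximal tori of $H$ are conjugate,
$$
P/(P\cap H)\cong PH/H\cong N_{PH}(S)/N_H(S).
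$$
Let $W'\supset W_H$ be the images of $N_{PH}(S)$ and $N_H(S)$ in $W$; thus $W_H$ is the Weyl group of~$H$. The kernel of the surjection $N_{PH}(S)/N_H(S)\to W'/W_H$ is an $\ell$-group and an algebraic subquotient of the unipotent group $Z_G(S)/S$, so it is trivial. Hence $[P:P\cap H]$ divides $|W|/|W_H|$. Now apply the induction hypothesis to $P\cap H\subset H(\KK)$.
\end{proof}

To handle $p$-subgroups we have to control the closure of the set of separable points of a variety. For a closed subset $X$ of an affine space over $\bar\KK$, let $\deg X$ be the sum of the degrees of its irreducible components. We will use B\'ezout's inequality $\deg(X\cap X')\le\deg X\cdot\deg X'$. Let $X^\flat$ be the closure of the set of points of $X$ with coordinates in~$\Ks$.

\begin{lemma}\label{lemma:degree}
If $\dim X\le d$, then $\deg X^\flat\le(\deg X)^{2^d}$.
\end{lemma}

\begin{proof}
The case $d=0$ is clear, and we proceed by induction. We may assume that $X$ is irreducible of degree $\delta$, and that $X^\flat\ne X$. Let $I$ be the space of polynomials of degree at most $\delta$ vanishing on~$X^\flat$. It is given by linear conditions with coefficients in~$\Ks$, so it cuts out a scheme $X'$ defined over~$\Ks$.

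Suppose that every element of $I$ vanishes on~$X$. Then $I$ consists of all polynomials of degree at most $\delta$ vanishing on~$X$. These cut out $X$ as a set, and as a scheme at its smooth points, as one sees by projecting $X$ linearly onto hypersurfaces (see the proof of \cite[Theorem~1]{Mumford}). So $X'$ has support $X$ and is generically smooth. Therefore its $\Ks$-points are dense in $X$, a contradiction.

Thus some $f\in I$ does not vanish on~$X$. The set $X_1=X\cap\{f=0\}$ has dimension at most $d-1$ and degree at most $\delta^2$, and $X_1^\flat=X^\flat$. The induction hypothesis completes the proof.
\end{proof}

\begin{lemma}\label{lemma:p-groups}
Let $G$ be a connected linear algebraic group over a field $\KK$ of characteristic $p>0$. There is a constant $C$ with the following property. For every finite $p$-subgroup $P\subset G(\KK)$ there is a smooth connected unipotent subgroup $U\subset G$, normalized by $N_{G(\KK)}(P)$, with $[P:P\cap U(\KK)]\le C$. If $G$ is reductive, then $C$ can be chosen to depend only on the rank of~$G$.
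\end{lemma}

\begin{proof}
Embed $G$ into $\GL_N$ over $\KK$, and let $\delta$ be the degree of its closure in the space of matrices. The elements $g-1$, $g\in P$, span a nilpotent algebra $J$ of matrices over~$\bar\KK$. Hence $X=G(\bar\KK)\cap(1+J)$ is a unipotent group containing~$P$. It is a linear section of the closure of $G$, so $\deg X\le\delta$. The set $X^\flat$ is the closure of a Galois-invariant subgroup of $G(\Ks)$, so it is a smooth subgroup defined over~$\KK$. It contains $P$ and is normalized by $N_{G(\KK)}(P)$. By Lemma~\ref{lemma:degree} it has at most $C=\delta^{2^{\dim G}}$ connected components. We take for $U$ its neutral component.

Suppose that $G$ is reductive. Since tori have no points of order $p$, the group $P$ lies in the derived subgroup, and we may assume that $G$ is semi-simple. Then $G$ is a form of a split semi-simple group scheme $G_0$ over $\ZZ$, and there are finitely many such $G_0$ of bounded rank. For each of them fix a closed embedding of the smooth affine group scheme $G_0\rtimes\Aut(G_0)$ into $\GL_N$ over~$\ZZ$. Twist it by a cocycle with values in $\Aut(G_0)$ that defines~$G$. By Hilbert's Theorem~90 we obtain an embedding $G\hookrightarrow\GL_N$ over $\KK$, conjugate over $\Ks$ to the fixed embedding of~$G_0$. The latter is given by equations independent of $\KK$, so $\delta$ is bounded in terms of the rank.
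\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:LAG}]
If $p>0$ and $U$ is unipotent, then $U(\KK)$ is a nilpotent $p$-primary torsion group, and hence a union of an upward directed family of finite $p$-groups. Together with the lower bound of Lemma~\ref{lemma:tori}, this shows that $L_0(G)$ divides~$L(G)$.

Let $\Gamma\subset G(\KK)$ be a finite subgroup. The index of $\Gamma'=\Gamma\cap G^\circ(\KK)$ in $\Gamma$ divides~$r$. For $\ell\ne p$, Lemmas~\ref{lemma:Weyl} and~\ref{lemma:tori} applied to an $\ell$-Sylow subgroup of $\Gamma'$ give
$$
v_\ell|\Gamma'|\le v_\ell|W|+m_\ell a_\ell(G)+\left\lfloor\frac{n}{\ell-1}\right\rfloor.
$$
If $p>0$, the order of a $p$-Sylow subgroup of $\Gamma'$ divides $c\,u(G)$, where $c$ is the largest power of $p$ not exceeding the constant of Lemma~\ref{lemma:p-groups} for~$G^\circ$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:criterion}]
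All characters $\omega_\ell$ are trivial. Hence $\prod\ell^{m_\ell a_\ell(G)}$ equals $1$ if $G$ is anisotropic, and is infinite otherwise. Let $p>0$. If $G$ has no non-trivial smooth connected unipotent subgroups, then $u(G)=1$. If $U$ is such a subgroup and $\KK$ is perfect or large, then $U(\KK)$ is dense in $U$ (note that $\KK$ is infinite), so $u(G)=p^\infty$. Now apply Theorem~\ref{theorem:LAG}.
\end{proof}

For Severi--Brauer varieties of division algebras, a single automorphism of order $p$ forces the finite subgroups to be unbounded, cf.~\cite[Proposition~4.9]{SV}. This fails for general semi-simple groups.

\begin{example}\label{example:rigid}
Let $\KK=\bar{\FF}_2(a,b,s_1,s_2,s_3)((t))$, and consider the quaternion algebras
$$
A_1=[s_1,a),\qquad A_2=[s_2,b),\qquad A_3=[s_3,ab).
$$
Here $[s,a)$ is generated by $i,j$ with $i^2+i=s$, $j^2=a$, $ji=(i+1)j$. The tensor product of any two of them is a generic biquaternion algebra, hence a division algebra. So no two of them have a common quadratic subfield. Let $G$ be the quotient of $\prod\SL_1(A_i)$ by the kernel of the product map $\mu_2^3\to\mu_2$. It is anisotropic, and $G(\KK)$ consists of the triples $(x_1,x_2,x_3)\in\prod A_i^*/\KK^*$ such that the product of the reduced norms is a square. In particular, $G(\KK)$ contains the involution $(\sqrt a,\sqrt b,\sqrt{ab})$.

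We claim that every finite subgroup $\Gamma\subset G(\KK)$ has order at most~$2$. By \cite[Lemma~4.2]{SV}, its image in $A_i^*/\KK^*$ is killed by~$2$. Commutators of lifts are square roots of $1$ in $\KK$, so the lifts commute and generate a purely inseparable extension $\LL_i$ of degree at most~$2$. Embed these fields into $\KK^{1/2}$. Then $\LL_i\cap\LL_j=\KK$ for $i\ne j$, and the norm condition reads $x_1x_2x_3\in\KK$. So for a non-trivial element of $\Gamma$ none of the $x_i$ lies in $\KK$, and $\LL_3=\KK+\KK x_1x_2$. Any non-trivial element of $\Gamma$ can now be written as $(x_1+\alpha,x_2+\beta,y)$ with $\alpha,\beta\in\KK$. The condition $(x_1+\alpha)(x_2+\beta)\in\LL_3$ gives $\alpha=\beta=0$, and the claim follows. Since $\KK$ is large, $G$ satisfies the conditions of Corollary~\ref{corollary:criterion}.
\end{example}

\section{Unipotent elements}
\label{section:unipotent}

In this section $p>0$, and no assumption on roots of~$1$ is made. Our goal is the following statement, which is vacuous over perfect fields.

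\begin{proposition}\label{proposition:wild}
Let $G$ be a connected anisotropic reductive group over~$\KK$, and let $P\subset G(\KK)$ be a finite $p$-group. If an element $h\in G(\KK)$ of prime order $\ell\ne p$ normalizes $P$, then it centralizes~$P$.
\end{proposition}

The proof relies on two known results.

\begin{theorem}[{Borel--Tits, \cite[\S3]{BT}; see also \cite[\S1]{Gille-unipotent}}]
\label{theorem:BT}
Let $G$ be a connected reductive group over $\KK$. If a unipotent element of $G(\KK)$ lies in a Borel subgroup defined over $\Ks$, then it lies in the unipotent radical of a parabolic subgroup defined over~$\KK$. In particular, if this element is non-trivial, then $G$ is not anisotropic.
\end{theorem}

\begin{theorem}[{\cite[Corollaire~3.10]{Gille-line}; see also \cite{Anschutz}}]
\label{theorem:P1}
Let $G$ be a connected reductive group over a field $F$. A $G$-torsor over $\PP^1_F$ whose fiber over some $F$-point is trivial is locally trivial in the Zariski topology.
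\end{theorem}

The idea of studying unipotent elements by means of torsors over a line comes from~\cite{Gille-unipotent}. We will use a tamely ramified cover, so that the torsor extends to the whole of $\PP^1$; elements of order $p$ appear as inertia of its reduction. Put $k=\bar{\FF}_p$, and let $\kappa$ be an algebraic closure of the field of rational functions~$k(\lambda)$.

\begin{lemma}\label{lemma:cover}
Let $\Gamma=P\rtimes\langle h\rangle$, where $P$ is a finite $p$-group, and $h$ has prime order $\ell\ne p$ and acts on $P$ non-trivially. There is a Galois extension $E$ of $\kappa(t)$ whose group is a subgroup of $\Gamma$, such that
\begin{itemize}
\item[(a)] its ramification indices at all closed points of $\PP^1_\kappa$ divide~$\ell$;
\item[(b)] some valuation ring of $E$ with residue field $k$ is preserved by an element of order $p$ of the Galois group.
\end{itemize}
\end{lemma}

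\begin{proof}
The element $h$ acts non-trivially on the Frattini quotient of $P$, see \cite[Theorem~5.1.4]{Gorenstein}. By Maschke's theorem $P$ has a quotient which is a non-trivial irreducible $\FF_p[h]$-module. Thus for some power $d$ of $p$ there is a surjection $\Gamma\to\FF_d\rtimes\mu_\ell$ whose kernel is a $p$-group; here $\mu_\ell\subset\FF_d^*$.

Put $e=(d-1)/\ell$ and $f=t^{\ell+1}+\lambda t^\ell+t$. Write
$$
t^{-d}f^e=g+\eta\, t^{-1}+\rho,
$$
where $g\in k[\lambda,t]$, $\eta\in k[\lambda]$, and $\rho\in t^{-2}k[\lambda,t^{-1}]$. The polynomial $g$ is monic of degree $e-1$ in~$t$. The polynomial $\eta$ is the coefficient of $t^{e\ell}$ in $f^e$, so it is monic of degree $e\ge1$ in~$\lambda$. Define fields $M=\kappa(t,w)$ and $E_0=M(z)$ by adjoining roots of the equations
$$
w^\ell=f,\qquad z^d-\eta z=wg.
$$
Choose $\alpha\in\kappa$ with $\alpha^{d-1}=\eta$. The solutions of this system are $(\zeta w,\zeta z+\alpha b)$ with $\zeta\in\mu_\ell$ and $b\in\FF_d$. Hence $E_0$ is a Galois extension of $\kappa(t)$, and its group embeds into $\FF_d\rtimes\mu_\ell$.

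The extension $E_0/M$ is unramified at all points of the smooth projective curve over $\kappa$ with function field~$M$. This is clear where $t$ is finite. Over $t=\infty$ use the generator $y=z-w/t$. Since $w^d=wf^e$, it satisfies
$$
y^d-\eta y=-w\rho.
$$
The right hand side is regular there, because $(w/t^2)^\ell=f/t^{2\ell}$ is.

Choose a valuation of $\kappa$ centered at a root of $\eta$; its residue field is~$k$. Extend it to $\kappa(t)$ as the Gauss valuation, with residue field $k(t)$, and then to~$E_0$. Denote residues by a bar. The polynomial $\bar f$ has a simple root at $t=0$, so the residue field of $M$ is the separable extension $k(t,\bar w)$ of degree~$\ell$ of~$k(t)$. The element $z$ is integral, and $\bar\eta=0$. Therefore
$$
(\bar z/\bar w)^d=\bar g/\bar f^{\,e}.
$$
The order of the right hand side at $t=0$ lies between $-e$ and $-1$, so it is not a $d$-th power in~$k(t)$. Thus the residue field of $E_0$ is inseparable over $k(t)$, and the inertia group of our valuation has order divisible by~$p$.

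Let $\tilde M\supset E_0$ be the maximal pro-$p$ extension of $M$ unramified at all points of the curve. By a theorem of Shafarevich~\cite{Shafarevich}, $\Gal(\tilde M/M)$ is a free pro-$p$ group. It has index $\ell$ in $\Pi=\Gal(\tilde M/\kappa(t))$, so $\cd_p\Pi\le1$. Hence the homomorphism $\Pi\to\FF_d\rtimes\mu_\ell$ given by $E_0$ lifts to a homomorphism $\Pi\to\Gamma$, see \cite[\S\S I.3.3, I.3.4]{SerreGC}. Let $E\supset E_0$ be the fixed field of its kernel. It satisfies~(a).

Extend the valuation to~$E$. Its inertia group surjects onto that of $E_0$, and so contains an element $u$ of order~$p$. Compose this valuation with a place of its residue field with values in~$k$. Since $u$ acts trivially on that residue field, it preserves the composite valuation. This gives~(b).
\end{proof}

The last step of the next proof is a well-known specialization argument; compare for instance~\cite[\S3]{ORS}.

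\begin{proof}[Proof of Proposition~\ref{proposition:wild}]
Suppose that $h$ does not centralize~$P$. Apply Lemma~\ref{lemma:cover} to $P\rtimes\langle h\rangle$. We get an extension $E$ with Galois group $\Gamma'\subset G(\KK)$, a valuation ring $\mathcal{O}\subset E$ with maximal ideal $\mathfrak m$, and an element $u\in\Gamma'$ of order $p$ preserving~$\mathcal{O}$.

Put $F=\Ks\supset k$. Let $F'$ and $E'$ be the fraction fields of the domains $F\otimes_k\kappa$ and $F\otimes_kE$. Then $E'/F'(t)$ is a Galois extension with group~$\Gamma'$. The inclusion $\Gamma'\subset G(F)$ is a cocycle, and it defines a class $\xi\in H^1(F'(t),G)$.

This class comes from a torsor over the complement of the branch points in $\PP^1_{F'}$. The torsor is trivial at every $\kappa$-point of the complement, since $\kappa$ is algebraically closed. Over the completion of $F'(t)$ at a branch point, $\xi$ is induced from a subgroup of order $\ell$ of~$\Gamma'$. This subgroup lies in a torus of $G_F$, which is split; so $\xi$ is trivial over the completion by Hilbert's Theorem~90. Gluing in trivial torsors, we extend our torsor to~$\PP^1_{F'}$. Now Theorem~\ref{theorem:P1} shows that $\xi$ is trivial.

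Thus there is $b\in G(E')$ such that ${}^\gamma b=\gamma^{-1}b$ for all $\gamma\in\Gamma'$, where the left hand side denotes the Galois action. Let $X$ be the variety of Borel subgroups of~$G_F$. Translating an $F$-point of $X$ by $b$, we obtain $x\in X(E')$ with ${}^ux=u^{-1}\cdot x$.

The ideal $F\otimes_k\mathfrak m$ of $F\otimes_k\mathcal{O}$ is maximal, with residue field~$F$. Expanding in a basis of $F$ over $k$, one sees that every non-zero element of $F\otimes_kE$ is a product of an element of $E^*$ and an element of $F\otimes_k\mathcal{O}$ outside this ideal. Hence the localization at this ideal is a valuation ring of~$E'$. It is preserved by $u$, which acts trivially on its residue field. Since $X$ is projective, $x$ specializes to a point $\bar x\in X(F)$ with $\bar x=u^{-1}\cdot\bar x$. So $u$ lies in a Borel subgroup of $G_F$, contrary to Theorem~\ref{theorem:BT}.
\end{proof}

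\section{Nilpotency}
\label{section:nilpotency}

We will derive Theorem~\ref{theorem:main}(i) from a statement about normalizers in the whole group~$G(\KK)$.

\begin{theorem}\label{theorem:normalizer}
Let $G$ be a connected anisotropic reductive group over a field $\KK$ that contains all roots of~$1$. Let $q$ be any prime, and let $P\subset G(\KK)$ be a finite $q$-group. Then $N_{G(\KK)}(P)/Z_{G(\KK)}(P)$ is a $q$-group.
\end{theorem}

We start with two auxiliary facts, which are standard consequences of theorems of Steinberg and of Borel and Serre.

\begin{lemma}\label{lemma:components}
Let a finite solvable group $Q$ of order not divisible by $p$ act on a connected reductive group $H$ over an algebraically closed field. Then every prime dividing the number of connected components of $H^Q$ divides~$|Q|$.
\end{lemma}

\begin{proof}
If $Q'$ is normal in $Q$ and $H'=(H^{Q'})^\circ$, then $H^Q/(H')^{Q/Q'}$ embeds into $H^{Q'}/H'$. So we may assume that $Q$ has prime order~$s$. Let $Z$ be the maximal central torus of $H$, and let $H_{sc}$ be the universal cover of its derived subgroup. The action lifts to $\tilde H=Z\times H_{sc}$. On points we have an exact sequence
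$$
\tilde H^Q\to H^Q\to H^1(Q,\mu),
$$
where $\mu$ is the finite central kernel of $\tilde H\to H$. The last group is finite and killed by~$s$. The group $H_{sc}^Q$ is connected by \cite[Theorem~8.1]{Steinberg}. Finally, the $s$-th power of an element of $Z^Q$ lies in the image of the norm map $Z\to Z^Q$, which is connected.
\end{proof}

\begin{lemma}\label{lemma:descent}
Let $G_0$ be a split connected reductive group over a field $k$ that contains all roots of~$1$, and let $F\supset k$ be a separably closed field. If $q\ne p$, then every finite $q$-subgroup $P\subset G_0(F)$ is conjugate in $G_0(F)$ to a subgroup of~$G_0(k)$.
\end{lemma}

\begin{proof}
By \cite[Theorem~3$''$]{Serre07}, the group $P$ normalizes a maximal torus defined over~$F$. After a conjugation this is a split maximal torus $T\subset G_0$. Its normalizer in $G_0(F)$ is $T(F)\tilde W$, where $\tilde W\subset G_0(k)$ is the finite extended Weyl group of Tits. The torsion subgroup $T_1$ of $T(F)$ lies in $T(k)$, and $\Lambda=T(F)/T_1$ is uniquely $q$-divisible. We have $T(F)\tilde W/T_1=\Lambda\rtimes W$. Since $H^1(P,\Lambda)=0$, a conjugation by an element of $T(F)$ moves the image of $P$ into~$W$. Then $P\subset T_1\tilde W\subset G_0(k)$.
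\end{proof}

Call $(G,P,h)$ a \emph{bad triple} if $G$ and $P$ are as in Theorem~\ref{theorem:normalizer}, over some field $\KK$ containing all roots of~$1$, and $h\in G(\KK)$ normalizes $P$ and induces on it an automorphism of prime order $\ell\ne q$. The theorem says that there are no bad triples.

\begin{lemma}\label{lemma:minimal}
If a bad triple exists, then there is one with the following properties.
\begin{itemize}
\item[(a)] The group $G$ is adjoint and absolutely simple.
\item[(b)] The order of $h$ is a power of $\ell$, and $q\ne p$.
\item[(c)] The group $P$ is elementary abelian, and $h$ acts on it irreducibly.
\item[(d)] The group $S=Z_G(P)^\circ$ is a torus, and $1+h+\ldots+h^{\ell-1}$ annihilates~$\check S$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a bad triple with $\dim G$ minimal, and then with $|P|$ minimal. Since $P=[P,h]\,Z_P(h)$ by \cite[Theorem~5.3.5]{Gorenstein}, the element $h$ acts non-trivially on $[P,h]$. Hence $P=[P,h]$. It follows that $h$ acts non-trivially on every non-trivial equivariant quotient of~$P$. It also follows that a subgroup containing $h$ and normalized by $P$ contains~$P$.

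The adjoint group of $G$ is a product of Weil restrictions of anisotropic absolutely simple adjoint groups $G_i$ over finite separable extensions $\KK_i$ of~$\KK$. As $P$ is not central, its image in some $G_i(\KK_i)$ is non-trivial. This gives a bad triple over $\KK_i$, which is again minimal. So we may assume~(a).

Let $h'\in G(\KK)$ be any element inducing an automorphism of order $\ell$ of~$P$. We claim that $h'$ has finite order. Some positive power $y$ of $h'$ centralizes $P$ and is semi-simple. Indeed, for $p>0$ this is clear, and for $p=0$ all elements of $G(\KK)$ are semi-simple by \cite[Corollaire~3.8]{BT}. If $y$ had infinite order, the neutral component of the closure of $\langle y\rangle$ would be a non-trivial torus $T$, and $(Z_G(T),P,h')$ would be a smaller bad triple. This proves the claim. Replacing $h$ by a power, we may assume that its order is a power of~$\ell$.

Suppose that $q=p$. Then $h$ is semi-simple, so it lies in a torus. Therefore the connected reductive group $Z_G(h^\ell)^\circ$ contains $h$, and hence~$P$. By minimality $h^\ell=1$, which contradicts Proposition~\ref{proposition:wild}. This gives~(b).

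Suppose that $h$ commutes with a non-trivial central element $g$ of~$P$. By Lemma~\ref{lemma:components} the proper subgroup $Z_G(g)^\circ$ contains $h$, and hence $P$, which is impossible. So $h$ acts non-trivially on a minimal non-trivial $h$-invariant subgroup of the center of~$P$. By minimality this subgroup is $P$, and we obtain~(c).

By the claim above, all elements of $hS(\KK)$ have finite order. These orders are bounded: the part prime to $p$ by Corollary~\ref{corollary:tori}, and the $p$-part in terms of the dimension of a faithful representation. The group $S$ is connected and reductive, so $S(\KK)$ is dense in it, see \cite[Corollary~18.3]{Borel}. Hence there is $j>0$ such that $x^j=1$ for all $x\in hS(\bar\KK)$. In particular, no such $x$ commutes with a non-trivial cocharacter of~$S_{\bar\KK}$. On the other hand, some $x$ in this coset normalizes a Borel subgroup of $S_{\bar\KK}$ and a maximal torus in it, and so fixes the sum of the positive coroots. Thus $S$ is a torus, and $h-1$ is injective on~$\check S$. By Lemma~\ref{lemma:components}, the element $h^\ell\in Z_G(P)$ lies in $S$, so it acts on $\check S$ trivially. This implies~(d).
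\end{proof}

The next lemma takes care of outer automorphisms.

\begin{lemma}\label{lemma:outer}
For a bad triple as in Lemma~\ref{lemma:minimal}, let $O$ be the automorphism group of the Dynkin diagram of~$G$. Then $\ell$ does not divide $|O|$. If $p$ divides $|O|$, then $|O|=2$.
\end{lemma}

\begin{proof}
It suffices to show that $\ell\ne2$, and that $\ell=p=7$ if $G$ has type~$\mathrm{D}_4$.

Suppose that $\ell=2$. Then $P$ is generated by one element $g$, the torus $S$ is maximal and contains $g$, and no root takes the value $1$ at~$g$. Let $\check R\subset\check S$ be the coroot lattice. As $h$ acts on $\check S$ through the Weyl group, we have $(h-1)\check S\subset\check R$. Write $g=hg'h^{-1}g'^{-1}$ with $g'\in P$, and $g'=\lambda(\zeta)$, where $\lambda\in\check S$ and $\zeta\in\KK$ is a primitive $q$-th root of~$1$. Put $x=(h-1)\lambda/q$. No root takes an integer value at $x$, so $x$ lies in an open alcove. For $\sigma\in\GG_\KK$ we have $\sigma\lambda-\lambda\in q\check S$, and $\sigma$ commutes with $h$; hence $\sigma x-x\in\check R$.

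The closure of an alcove is a fundamental domain for $\check R\rtimes W$, so it contains exactly one point of~$\check R$. Denote this point for the alcove of $x$ by $\nu(x)$. The map $\nu$ commutes with $\GG_\KK$ and with translations by~$\check R$. Therefore $x-\nu(x)$ is a non-zero Galois-invariant vector of $\check S\otimes\QQ$. This is impossible, because $S$ is anisotropic.

Now let $G$ have type~$\mathrm{D}_4$. Decompose its Lie algebra into eigenspaces for~$P$. The element $h$ permutes the non-trivial characters of $P$ in orbits of length~$\ell$, so $\dim S\equiv 28\pmod\ell$. Also, $\dim S\le4$, and $\ell-1$ divides $\dim S$ by~(d). Since $\ell$ is odd, either $\ell=3$ and $\dim S=4$, or $\ell=7$. In the first case $h$ gives an element of order $3$ of $W$ without non-zero invariant vectors. But a $3$-Sylow subgroup of $W$ is generated by a cyclic permutation of three coordinates. So $\ell=7$. As $7$ does not divide $\tau(4)$, the element $h$ is not semi-simple by Corollary~\ref{corollary:tori}. Hence $p=7$.
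\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:normalizer}]
Suppose that $(G,P,h)$ is a bad triple as in Lemma~\ref{lemma:minimal}. Let $k$ be the algebraic closure of the prime field in $\KK$, and let $\bar k\subset\Ks$ be its algebraic closure. The map $\GG_\KK\to\GG_k$ is surjective. The field $k$ is either $\bar{\FF}_p$ or an algebraic extension of the maximal cyclotomic extension of~$\QQ$. In both cases $\GG_k$ has cohomological dimension at most~$1$, and all connected reductive groups over $k$ are quasi-split; see \cite[\S\S II.3.3, III.2.2, III.2.3]{SerreGC}.

\emph{Step 1: a cocycle defining $G$.}
Let $G_0$ be the split adjoint group over $k$ of the same type as~$G$. By Lemma~\ref{lemma:descent} we can identify $G$ with $G_0$ over $\Ks$ so that $P$ and the $q^2$-torsion subgroup of $S(\Ks)$ both lie in~$G_0(k)$. Let $N$ be the centralizer of $P$ in the algebraic group $\Aut(G_0)$. Its neutral component $S_0$ is a torus over $k$, equal to $S$ over~$\Ks$. Its $q^2$-torsion points are rational, so it is split by Minkowski's lemma \cite[Lemma~1]{Serre07}. By Lemma~\ref{lemma:components} the group
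$$
\Phi=N(\bar k)/S_0(\bar k)=N(\Ks)/S_0(\Ks)
$$
is an extension of a subgroup of $O$ by a $q$-group. So it is solvable, and its order is prime to $\ell$ by Lemma~\ref{lemma:outer}.

The Galois action on $G_0(\Ks)$ defining $G$ has the form $\sigma\mapsto z_\sigma\sigma$ for a cocycle $z$ with values in $\Aut(G_0)(\Ks)$. Since $P$ is fixed by both actions, $z_\sigma\in N(\Ks)$. In particular, the image of $\GG_\KK$ in $\Aut(\check S)$ lies in the image of~$\Phi$. Thus $S$ splits over an extension of degree prime to $\ell$, and
\begin{equation}\label{eq:no-torsion}
H^1(\KK,S)\ \text{has no $\ell$-torsion}.
\end{equation}

\emph{Step 2: a simpler cocycle.}
The coset $hS_0$ is a geometric component of the $k$-group $N_{G_0}(P)$. Hence $h=sh_0$ with $s\in S_0(\Ks)$ and $h_0\in G_0(\bar k)$. By~(d), the endomorphism $h-1$ of the torus is an isogeny. So $S_0(\bar k)$ acts transitively on $h_0S_0(\bar k)$ by conjugation. For the same reason $h_0$ is conjugate to $h$ over $\bar\KK$, so its order is a power of~$\ell$. The centralizer $D$ of $h_0$ in $S_0(\bar k)$ is a finite $\ell$-group, again by~(d).

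Let $\Pi\subset\Phi\rtimes\GG_k$ be the image of $\GG_\KK$ under $\sigma\mapsto z_\sigma\sigma$. It is an extension of $\GG_k$ by a finite group of order prime to $\ell$, so $\cd_\ell\Pi\le1$. The group $N(\bar k)\rtimes\GG_k$ acts on $G_0(\bar k)$. Its elements lying over $\Pi$ preserve $h_0S_0(\bar k)$, because every $z_\sigma\sigma$ fixes~$h$. Let $\tilde\Pi$ consist of those of them that fix~$h_0$. By the transitivity noted above we have an extension of profinite groups
$$
1\to D\to\tilde\Pi\to\Pi\to1.
$$
It splits, since $\cd_\ell\Pi\le1$. Compose a splitting with $\GG_\KK\to\Pi$. We get a homomorphism $\sigma\mapsto y_\sigma\sigma$, where $y$ is a cocycle with values in $N(\bar k)$, every $y_\sigma\sigma$ fixes $h_0$, and $z_\sigma=b_\sigma y_\sigma$ with $b_\sigma\in S_0(\Ks)$.

The cocycles $y$ and $z$ define the same Galois action on $S_0(\Ks)$, namely that of~$S$. Denote it by a left superscript. Then $b$ is a cocycle with values in $S$, and the equality $z_\sigma\sigma(h)=h$ reads
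$$
b_\sigma\,{}^\sigma\! s\,h_0\,b_\sigma^{-1}=s\,h_0,
\qquad\text{that is,}\qquad
b_\sigma\cdot h b_\sigma^{-1}h^{-1}=s\cdot{}^\sigma\! s^{-1}.
$$
So the class of $b$ in $H^1(\KK,S)$ is fixed by~$h$. By~(d) it is killed by $\ell$, and by~\eqref{eq:no-torsion} it is trivial. Therefore $G$ is isomorphic to the twist $G'$ of $G_0$ by~$y$.

\emph{Step 3: a split torus in $G'$.}
The elements $y_\sigma$, where $\sigma$ acts trivially on~$\bar k$, form a subgroup $Q\subset N(\bar k)$. It is the image of $\Pi\cap\Phi$ under the splitting, so it embeds into~$\Phi$. It fixes $h_0$ and all elements of~$P$. If $p$ does not divide $|Q|$, put $Q_0=Q$. Otherwise put $Q_0=Q\cap G_0(\bar k)$; in this case $k=\bar k$, and $Q_0$ is a $q$-group of index $2$ in $Q$ by Lemma~\ref{lemma:outer}.

Let $H$ be the neutral component of the fixed subgroup of $Q_0$ in~$(G_0)_{\bar k}$. It is reductive, and it contains $h_0$ by Lemma~\ref{lemma:components}. It is normalized by $P$, so it contains $P=[P,h_0]$. Thus $H$ is not commutative. All the elements $y_\sigma\sigma$ normalize $Q_0$, so $H$ defines a connected reductive subgroup $H'\subset G'$ over~$\KK$.

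If $Q_0=Q$, the semi-linear action of $\GG_\KK$ on $H$ factors through~$\GG_k$. Then $H'$ is a scalar extension of a group over $k$, and so it is quasi-split. Otherwise $\GG_\KK$ acts on $H$ through the group $Q/Q_0$ of order~$2$. This group preserves a Borel subgroup of $H$ by \cite[Theorem~7.2]{Steinberg}, so $H'$ is again quasi-split. A non-commutative quasi-split connected reductive group contains~$\Gm$. This contradicts the anisotropy of $G\cong G'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
By Theorem~\ref{theorem:normalizer}, for every prime $q$ and every $q$-subgroup $P\subset\Gamma$ the quotient $N_\Gamma(P)/Z_\Gamma(P)$ is a $q$-group. By Frobenius' theorem \cite[Theorem~7.4.5]{Gorenstein}, the group $\Gamma$ has a normal $q$-complement for every~$q$. Hence it is nilpotent, which is assertion~(i). Assertion~(ii) follows from Theorem~\ref{theorem:LAG}, because $r=1$ and $a_\ell(G)=0$ for all $\ell\ne p$. Assertion~(iii) is trivial for $p=0$, and for $p>0$ it is Lemma~\ref{lemma:p-groups} applied to~$\Gamma_2$.
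\end{proof}

We conclude with a variation of \cite[Example~5.5]{SV}, which shows that the nilpotency class can be arbitrarily large.

\begin{example}\label{example:Pfister}
Let $j\ge2$. Put $\KK=\mathbb{C}(a_1,\ldots,a_j)$ and $\LL=\KK(\sqrt{a_1},\ldots,\sqrt{a_j})$. In the basis of square-free monomials in the $\sqrt{a_i}$, the quadratic form $2^{-j}\operatorname{Tr}_{\LL/\KK}(x^2)$ is the anisotropic Pfister form of \cite[Example~5.5]{SV}. Let $G$ be the neutral component of its projective orthogonal group. Multiplications by the $\sqrt{a_i}$ are proper similitudes. They generate a subgroup $A\cong(\ZZ/2\ZZ)^j$ of $G(\KK)$, which permutes the coordinate lines simply transitively. The changes of an even number of signs form an $A$-module isomorphic to the augmentation ideal $J$ of $\FF_2[A]$, and the scalars $\pm1$ correspond to its last non-zero power~$J^j$. Thus $G(\KK)$ contains the group $(J/J^j)\rtimes A$. For $2\le i\le j$, the $i$-th term of its lower central series is $J^i/J^j$. So its nilpotency class is~$j-1$.
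\end{example}

\end{document}
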